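\documentclass{article}
\usepackage{mathrsfs,amsmath}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\XX}{\mathscr{X}_9}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sect}[1]{\par\vspace*{2ex}{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{A cubic equation for the elliptic curves with Galois}
\centerline{representation surjective mod~$3$ but not mod~$9$}
\end{Large}
\vspace*{2ex}

\begin{quote}
\begin{small}
{\bf Abstract.}
Let $E$ be an elliptic curve over~$\Q$ with invariant~$j$.
Elkies found a rational function $f$ of degree~$27$ such that the
$3$-adic Galois representation of~$E$ is surjective mod~$3$ but not
mod~$9$ exactly when $j=f(x)$ for some $x\neq\pm1$ in $\PP^1(\Q)$.
We give a short algebraic proof that can be checked by hand.
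The Weil pairing shows that if the representation is surjective mod~$3$,
then it fails to be surjective mod~$9$ if and only if
$w^3+9w-6=\sqrt[3]{j}$ has a solution in $\Q(\sqrt[3]{j})$.
Comparing coefficients in this pure cubic field produces~$f$.
The same comparison reduces surjectivity mod~$3$ to Fermat's equation of
exponent~$3$. We also recover the identification of $f$ with a modular
cover of the $j$-line, and the list of its integral values.
\end{small}
\end{quote}

\sect{0.~Introduction.}
For an elliptic curve $E/\Q$ and a prime $l$, write $\rho_l$ for the
Galois representation on the $l$-adic Tate module. When $l\geq5$,
surjectivity mod~$l$ forces surjectivity of~$\rho_l$, by a lemma of Serre
\cite[IV, 3.4]{Serre68}. Elkies \cite{Elkies} showed that this fails for
$l=3$ and found all the exceptions. Put\footnote{
  The formula displayed in \cite[\S2]{Elkies} has the opposite sign.
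  That is a misprint: the values tabulated in \cite[\S4]{Elkies}, such as
  $f(\infty)=4374$, are those of the function given here.}
\[
f(x)=\frac{3^7(x^2-1)^3(x^6+3x^5+6x^4+x^3-3x^2+12x+16)^3(2x^3+3x^2-3x-5)}
{(x^3-3x-1)^9}.
\]
His results, which we reprove in this paper, are as follows.

\begin{itemize}
\item[(A)] {\em An elliptic curve $E/\Q$ has $\rho_3$ surjective mod~$3$
but not mod~$9$ if and only if $j(E)=f(x)$ for some $x\in\PP^1(\Q)$
other than $\pm1$.}
\item[(B)] {\em Up to conjugacy, just one proper subgroup $G'$ of
$\GL_2(\Z/9\Z)$ has surjective determinant and maps onto $\GL_2(\Z/3\Z)$.
It has index~$27$. Its modular curve $\XX$ is isomorphic with $\PP^1$
over~$\Q$, and has a coordinate $x$ for which the cover $\XX\to X(1)$
is $j=f(x)$.}
\item[(C)] {\em The nonzero integers in $f(\PP^1(\Q))$ are the values at
$x=\infty$, $-2$, $0$, $-1/2$, $2$, $-3/2$, $-1/3$.}
\end{itemize}

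Elkies finds the group by a search and computes $f$ from the
$q$-expansions of products of twelve Siegel functions. To prove
surjectivity mod~$3$ he computes a second modular curve, of genus~$3$,
together with its cusp forms and a map to an elliptic curve of rank zero.
Sutherland and Zywina \cite{SZ} obtain $f$ again in their machine
classification of modular curves of prime-power level, also by means of
Siegel functions. Our proof needs no search, no $q$-expansions and no
curve of genus~$3$. It rests on the equation
\begin{equation}\label{cubic}
w^3+9w-6=t,\qquad\text{where } t^3=j,
\end{equation}
and on the formula for the cube of an element of $\Q(t)$.

Several ingredients are known. That $X(9)$ comes from $X(3)$ by
extracting cube roots is noted in \cite[\S2]{Elkies}, where this route to
$f$ is considered and set aside. Fisher \cite[\S\S4--5]{Fisher} uses it to
compute twists of $X(9)$; his argument includes our model (\ref{Ek}), the
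expansion (\ref{cube0}), and descent along an extension of degree prime
to~$3$. The polynomial $w^3+9w-6$ occurs in the work of Baran
\cite[\S4]{Baran}, who builds $X_{\rm ns}^+(9)$ from two conjugates of the
cover (\ref{cubic}) of the $t$-line. In effect we show that all three
conjugates together give~$\XX$. The second identity in (\ref{Z}), and its
link with this polynomial, also appear in \cite{Missing}. A resolvent
polynomial is used for the analogous question at $l=2$ by T.~and
V.~Dokchitser \cite{DD}. What we add is the criterion of section~1 and the
deductions from it in sections 2 and~3.

In section~1 we show that (\ref{cubic}) detects the failure of
surjectivity mod~$9$. In section~2 we solve (\ref{cubic}), obtaining $f$
and the curve~$\XX$. In section~3 we prove surjectivity mod~$3$, which
completes (A) and~(B). Beyond standard facts on torsion points, these
sections quote only Euler's theorem that $X^3+Y^3=Z^3$ has no solution in
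nonzero integers. Section~4 gives examples and proves (C), relying as
Elkies does on a theorem of Ljunggren.

\sect{1.~The image mod~$9$ and the cubic equation.}
Let $F$ be a field of characteristic zero in which $\Q$ is algebraically
closed. (For (A) the reader may take $F=\Q$.) Let $E/F$ be an elliptic
curve with invariant $j$ and discriminant~$\Delta$, and put $L=F(E[3])$
and $M=F(E[9])$. The determinant of $\rho_3$ is the cyclotomic character,
so it is surjective, and $\sqrt{-3}\in L$.

We recall two facts from \cite[\S5.3 and Prop.~15]{Serre72}. First, $L$
contains the cube roots of~$\Delta$, and $3$ divides $[L:F]$ if and only if
$\Delta$ is not a cube in~$F$. Second, a subgroup of $\GL_2(\Z/3\Z)$ of
order divisible by~$3$ either contains $\SL_2(\Z/3\Z)$ or stabilizes a
line. Now $j=c_4^3/\Delta$, and on a curve $Y^2=X^3+B$ with $j=0$ the
points with $X=0$ generate a rational subgroup of order~$3$. Hence
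{\em $\rho_3$ is surjective mod~$3$ if and only if $j$ is not a cube in~$F$
and $E$ has no $F$-rational subgroup of order~$3$.}

Our criterion is this.
\begin{quote}\em
Suppose $\rho_3$ is surjective mod~$3$. Then its image mod~$9$ has
index~$27$ in $\GL_2(\Z/9\Z)$ if {\rm(\ref{cubic})} has a solution
$w\in F(t)$, and is the whole group otherwise.
\end{quote}
The choice of $t$ is immaterial, because the cube roots of $j$ are
conjugate over~$F$. The proof takes the rest of this section.

\smallskip
{\em The two possible kernels.}
The group $\Gal(M/L)$ acts on $E[9]$ by the matrices $I+3A$, where $A$ runs
over a subspace $N$ of the $2\times2$ matrices mod~$3$. This subspace is
stable under conjugation by $\GL_2(\Z/3\Z)$. The matrices
\[
I,\qquad
J_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
J_2=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
J_3=J_1J_2=-J_2J_1
\]
are simultaneous eigenvectors for conjugation by $J_1$ and $J_2$, with four
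different pairs of eigenvalues. So $N$ is spanned by some of them.
The $J_i$ are conjugate, having the same irreducible characteristic
polynomial $X^2+1$, so $N$ contains all of them or none. Also $I\in N$.
Otherwise $\det(I+3A)=1+3\operatorname{tr}A$ would be $1$ for all $A\in N$,
and $L$ would contain the ninth roots of unity. These generate an abelian
extension of $F$ of degree~$6$, whereas the commutator subgroup of
$\GL_2(\Z/3\Z)$ has index~$2$.

Thus either $N$ consists of the scalars and the index is~$27$, or $N$
contains every matrix and the index is~$1$. In particular, in any basis of
$E[3]$, the index is $27$ if and only if every $A\in N$ is symmetric.

\smallskip
{\em A cube root that tests for symmetry.}
Take an equation $Y^2=4X^3+\cdots$ for $E$ over~$L$, and let $e$ be the
Weil pairing on $E[3]$. We claim that for any point $R$ of order~$3$ the
cube roots of $Y(R)$ lie in~$M$, and that $I+3A$ multiplies them by
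$e(R,AR)$. This is the usual computation of $3$-descent
\cite[III.8 and X.1]{Silverman}.

Let $Y=\lambda(X)$ be the tangent at~$R$. The function
$\varphi=(Y-\lambda(X))/2$ has divisor $3(R)-3(O)$, and
$\varphi(-R)=-Y(R)\ne0$. By the definition of the pairing,
$\varphi\circ[3]=g^3$ for a function $g$ satisfying $g(P+R')=e(R',R)\,g(P)$
for all $R'\in E[3]$. In the local parameter $\tau=2X/Y$ at~$O$ we have
$\varphi=\tau^{-3}+\cdots$, so exactly one choice of $g$ has the form
$(3\tau)^{-1}+\cdots$. Being unique, it is defined over~$L$. Choose $P$
with $3P=-R$. Then $-g(P)\in M$ is a cube root of $Y(R)$. The automorphism
$I+3A$ takes $P$ to $P-AR$, so it multiplies $g(P)$ by $e(-AR,R)=e(R,AR)$,
as claimed.

If $A$ has matrix $(A_{ij})$ in a basis $S,T$ of $E[3]$, then
\[
e(S,AS)\,e(T,AT)=e(S,T)^{A_{21}-A_{12}}.
\]
Therefore the index is $27$ if and only if $Y(S)Y(T)$ is a cube in~$L$.

\smallskip
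{\em The value of $Y(S)Y(T)$.}
Over any field containing the coordinates of a point $S$ of order~$3$,
we may move $S$ to $X=0$ and write the curve as
\begin{equation}\label{flex}
Y^2=4X^3+(a_1X+a_3)^2,\qquad \Delta=a_3^3(a_1^3-27a_3),
\end{equation}
where $Y=a_1X+a_3$ is the inflectional tangent at~$S$. If the field also
contains a cube root of~$\Delta$, as $L$ does, we may rescale $(a_1,a_3)$ to
$(\mu a_1,\mu^3a_3)$ so that $a_1^3-27a_3$ becomes~$27$. This gives
\begin{equation}\label{Ek}
Y^2=4X^3+(3kX+k^3-1)^2,\qquad k^3=\frac{a_1^3}{a_1^3-27a_3}\neq1 .
\end{equation}
Here $c_4=9k(k^3+8)$ and $\Delta=27(k^3-1)^3$, so we may take
\begin{equation}\label{t}
t=\frac{3k(k^3+8)}{k^3-1}.
\end{equation}
With $h=k^2+k+1$, the cubic in $X$ in (\ref{Ek}) is also equal to
\[
4(X+h)^3-3\bigl((k+2)X+(k+1)h\bigr)^2 .
\]
So the points with $X=-h$ are inflections too, and $E[3]$ has the basis
$S=(0,(k-1)h)$, $T=(-h,\sqrt{-3}\,h)$. Setting $Z=3h/(k-1)$, we have
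\begin{equation}\label{Z}
Y(S)\,Y(T)\,Z=(-\sqrt{-3}\,h)^3,\qquad Z-\frac{27}{Z}=t+6 .
\end{equation}
By the first identity, the index is $27$ if and only if $Z$ is a cube
in~$L$.

The second identity is Cardano's solution of (\ref{cubic}). It shows that
for any field $K$ containing~$k$,
\begin{equation}\label{cardano}
Z\text{ is a cube in }K
\iff \text{(\ref{cubic}) has a solution in }K .
\end{equation}
Indeed $w=z-3/z$ gives $w^3+9w=z^3-27/z^3$, so a cube root $z$ of $Z$ yields
a solution. Conversely, if $w\in K$ is a solution, the cubes of the two roots
of $z^2-wz-3$ have sum $t+6$ and product $-27$, so one of them is~$Z$.
Then $Z$ is a cube in an extension of $K$ of degree at most~$2$, and taking
norms shows that it is a cube in~$K$.

Finally $[L:F(t)]=48/3=16$ is prime to~$3$, so a cubic over $F(t)$ has a
root in $L$ only if it has one in $F(t)$. This proves the criterion.

\sect{2.~Solving for $w$, and the function $f$.}
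We use the abbreviations
\[
q=x^2+x+1,\qquad c=3(2x^3+3x^2-3x-5),\qquad d=x^3-3x-1 .
\]
None of these has a rational root, so none has a root in~$F$.
The sextic factor of $f$ is $q^3-c$, and therefore
\begin{equation}\label{f}
f(x)=c\left(\frac{9(x^2-1)(q^3-c)}{d^3}\right)^{\!3}.
\end{equation}
We claim that {\em if $j\in F$ is not a cube, then {\rm(\ref{cubic})} has a
solution in $F(t)$ if and only if $j\in f(\PP^1(F))$.}

Write $w=a+u+v$ with $a\in F$, $u\in Ft$ and $v\in Ft^2$. The
corresponding decomposition of $w^3$ is
\begin{equation}\label{cube0}
w^3=(a^3+u^3+v^3+6auv)+3(a^2u+av^2+u^2v)+3(a^2v+au^2+uv^2).
\end{equation}
When $uv\neq0$, the quotients $r=u^2/v$ and $s=v^2/u$ lie in~$F^*$.
Then $uv=rs$, $u^3=r^2s$ and $v^3=rs^2$, so
\begin{equation}\label{cube}
w^3=\bigl(a^3+rs(r+s+6a)\bigr)+3(a^2+as+rs)\,u+3(a^2+ar+rs)\,v .
\end{equation}

Consider first a solution of (\ref{cubic}) with $uv=0$. If $u=0$ then
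$(a^2+3)v=0$, so $w\in F$, which is impossible. If $v=0$ and $u\ne0$ then
$au^2=0$, so $a=0$, $u^3=6$ and $t=9u$. Thus $j=4374=f(\infty)$, and for
this $j$ the element $w=t/9$ is indeed a solution.

For $uv\neq0$, equation (\ref{cubic}) is equivalent to
\begin{equation}\label{system}
rs=-(a^2+ar+3),\qquad a^3+rs(r+s+6a)+9a=6,\qquad t=3a(s-r)u .
\end{equation}
Multiply the second equation by $r$ and substitute for $rs$ from the first.
It becomes $\Phi=0$, where
\[
\Phi=a^4-3a^3r-6a^2r^2-ar^3+6a^2-3ar-3r^2-6r+9 .
\]
To parametrize this quartic we recognize $-\Phi$ as the resultant of two
quadratics in $x$ that are linear in $a$ and~$r$:
\begin{align*}
P_1&=x(x+1)\,a+r+(2x+1),\\
P_2&=(x-1)(x+2)-(2x+1)\,a-(x-1)\,r .
\end{align*}
Explicitly, $P_2=x^2+(1-2a-r)x+(r-a-2)$ and $P_1-aP_2=Ux+V$, where
\[
U=2a^2+ar+2,\qquad V=(a+1)^2-(a-1)r ,
\]
and expanding gives
\begin{align*}
&V^2-(1-2a-r)UV+(r-a-2)U^2\\
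&\qquad=V^2+U(r^2+3ar-a^2+2r-2a-5)=-\Phi .
\end{align*}
If $P_1$ and $P_2$ have a common root $x$, then $V=-Ux$ and
$\Phi=-U^2P_2(x)=0$. Conversely, suppose $a,r\in F$ and $\Phi=0$. If $U$
vanished, so would $V$ and $(a-1)U+aV=3a^3+3a-2$; but this cubic has no
rational root. Hence $U\neq0$, and $x=-V/U\in F$ is a common root.

The linear equations $P_1=P_2=0$ in $a,r$ have determinant $-d\neq0$.
Solving them, and then finding $s$ from the first equation of
(\ref{system}), we get
\begin{equation}\label{ars}
a=-\frac{3(x^2-1)}{d},\qquad r=\frac{q^2}{d},\qquad s=\frac{c}{qd}\,;
\end{equation}
the last step is the identity $3\bigl((x^2-1)q^2-3(x^2-1)^2-d^2\bigr)=qc$.
So as $x$ runs over~$F$, the triples (\ref{ars}) are exactly the solutions
with $rs\ne0$ of the first two equations of (\ref{system}). By (\ref{f})
they satisfy
\[
\bigl(3a(s-r)\bigr)^3r^2s
=\left(\frac{9(x^2-1)(q^3-c)}{qd^2}\right)^{\!3}\frac{q^3c}{d^3}=f(x).
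\]
Hence if $w$ is a solution, cubing the third equation of (\ref{system})
gives $j=f(x)$. Conversely, if $j=f(x)$ with $x\in F$, define $a,r,s$ by
(\ref{ars}). Since $j\neq0$ we may put $u=t/\bigl(3a(s-r)\bigr)$ and
$v=u^2/r$. Then $u^3=r^2s$, so $v^2/u=s$, and (\ref{system}) holds.
This proves the claim.

\smallskip
To identify $\XX$ we apply these results to a generic curve. Let $j$ be an
indeterminate and $E$ an elliptic curve over $\Q(j)$ with invariant~$j$.
It is classical that $\Q(j,E[9])$ has Galois group $\GL_2(\Z/9\Z)$ over
$\Q(j)$, and that the algebraic closure of $\Q$ in it is the ninth
cyclotomic field \cite[\S1]{Rohrlich}. Let $G'$ be any proper subgroup with
surjective determinant that maps onto $\GL_2(\Z/3\Z)$. It contains $-I$,
which is the cube of any matrix congruent to $-I$ mod~$3$. Its fixed field
$F$ is the function field of its modular curve, and $\Q$ is algebraically
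closed in $F$ because the determinant is surjective.

Over $F$ the image of $\rho_3$ mod~$9$ is~$G'$. By the criterion and the
claim, $[F:\Q(j)]=27$ and $j=f(x)$ for some $x\in F$. In $\Z[x]$ we have
\begin{equation}\label{modd}
xc\equiv9(x+1)^2,\quad q^3-c\equiv27(x+1)^2\pmod d,
\end{equation}
and also $d(1)=-3$, $d(-1)=1$. So in any characteristic other than~$3$, the
numerator of $f$ is nonzero at the roots of~$d$. In particular $f$ has
degree exactly~$27$, whence $F=\Q(x)$. This determines $F$ up to
isomorphism over $\Q(j)$, and therefore $G'$ up to conjugacy. We have
proved (B) except for the existence of~$G'$, which will follow from~(A).

\sect{3.~Surjectivity mod~$3$.}
Now take $F=\Q$. If $\rho_3$ is surjective mod~$3$ but not mod~$9$, then
$j$ is not a cube, and $j=f(x)$ by sections 1 and~2. Here $x\neq\pm1$
because $f(\pm1)=0$ is a cube. This is one half of~(A).

For the other half, let $E/\Q$ have $j=f(x)$ with $x\in\PP^1(\Q)$ and
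$x\neq\pm1$. We first see, as in \cite[\S3]{Elkies}, that $j$ is not a cube.
For $x=\infty$ we have $j=2\cdot3^7$. For $x\in\Q$ we have
\[
c=9(x+1)^3-3(x+2)^3,
\]
and the two terms, when nonzero, have $3$-adic valuations congruent to $2$
and $1$ mod~$3$. So $c$ is not a cube. In particular $c\neq q^3$, and
(\ref{f}) shows that $j$ is $c$ times a nonzero cube.

By section~2, equation (\ref{cubic}) therefore has a solution in $K=\Q(t)$.
We claim that $E$ has no rational subgroup of order~$3$. By section~1 it
will follow that $\rho_3$ is surjective mod~$3$ and not mod~$9$.

Suppose there is such a subgroup. After a quadratic twist, which does not
change~$j$, its points are rational. Then $E$ has an equation (\ref{flex})
over~$\Q$, so $k^3\in\Q$ in (\ref{Ek}). By (\ref{t}) we may take $t$ to be a
rational multiple of~$k$, and so $K=\Q(k)$. By (\ref{cardano}),
\[
Z=\frac{3(k^3-1)}{(k-1)^2}
\]
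is a cube in~$K$. As $k-1$ has norm $k^3-1$, the norm of $Z$ is
$27(k^3-1)$. Hence $k^3-1$ is a cube, and so is $Z(k-1)^3/(k^3-1)=3k-3$.
Write
\[
3k-3=(a+u+v)^3,\qquad a\in\Q,\quad u\in\Q t,\quad v\in\Q t^2 .
\]
The last component in (\ref{cube0}) must vanish. If $uv=0$, this leaves at
most one of $a,u,v$ nonzero, making $3k-3$ rational, which it is not.
So $uv\neq0$, and (\ref{cube}) gives
\[
rs=-a(a+r),\qquad a^3+rs(r+s+6a)=-3 .
\]
The first equation shows that $a\neq0$. Eliminating $s$ as before, we find
$a(a-r)^3=9a^2r^2-3r$. With $y=3a^2r$, this says that
\[
\bigl(a(a-r)\bigr)^3=y^2-y .
\]
Here $y\neq0$. Also $y\neq1$, since otherwise $a=r$ and $3a^3=1$. Writing
$y=m/n$ in lowest terms, we see that $mn(m-n)=n^3(y^2-y)$ is a nonzero cube.
Its three factors are pairwise coprime, so each is a cube, and
$n+(m-n)=m$ contradicts Euler's theorem.

This proves (A). The image mod~$9$ for any of these curves is a group $G'$
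of the required kind, so (B) is proved as well.

\sect{4.~Examples and integral values.}
The three smallest integral invariants in (A) come from the following
solutions of (\ref{cubic}):
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
x & j & t & w\\ \hline
\infty & 4374 & 9\sqrt[3]{6} & \sqrt[3]{6}\\
-2 & 419904 & 36\sqrt[3]{9} & 3+\sqrt[3]{9}-\sqrt[3]{3}\\
0 & -44789760 & -144\sqrt[3]{15} & -3+\sqrt[3]{15}-\sqrt[3]{225}
\end{array}
\]
The first row accounts for Elkies's example $Y^2=X^3-27X-42$, and the last
for his $Y^2+Y=X^3-135X-604$. The other values named in (C) are
\begin{align*}
f(-1/2)&=2^3\,3^8\,67^3, & f(2)&=2^6\,3^{10}\,17\cdot73^3,\\
f(-3/2)&=-2^2\,3^7\,5^3\,439^3, & f(-1/3)&=-2^{15}\,3^7\,101\cdot2131^3 .
\end{align*}

To see that there are no more we follow \cite[\S4]{Elkies}, with
(\ref{modd}) in place of the resultant computed there. Suppose
$f(m/n)\in\Z$ with $m,n$ coprime, and put $\delta=m^3-3mn^2-n^3$. Changing
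both signs if necessary, we may assume $\delta>0$. If a prime $p\neq3$
divided~$\delta$, then $m/n$ would reduce to a root of $d$ mod~$p$, and
$f(m/n)$ would not be $p$-integral, by the remark after (\ref{modd}).
Moreover
\[
\delta=(m-n)^3+3(m-n)^2n-3n^3
\]
is not divisible by~$9$. Hence $\delta$ is $1$ or~$3$.

Put $H=m^2+mn+n^2$ and $B=m^3+6m^2n+3mn^2-n^3$, so that
$B^2+3\delta^2=4H^3$. If $\delta=3$, this becomes
$(9+B)^3+(9-B)^3=(6H)^3$. Since $H>0$, Euler's theorem gives $B=\pm9$ and
$H=3$. Thus $m/n$ is $1$, $-2$ or $-1/2$, and $f(1)=0$. If $\delta=1$, we
apply Ljunggren's theorem \cite[\S2]{Lj} that the integer solutions of
$m^3-3mn^2-n^3=1$ are
\[
(1,0),\quad(0,-1),\quad(-1,1),\quad(2,1),\quad(1,-3),\quad(-3,2).
\]
These give $x=-1$, where $f$ vanishes, and the remaining five values of $x$
in~(C).

\begin{thebibliography}{99}
\small

\bibitem{Baran} B.~Baran, A modular curve of level 9 and the class number
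one problem, {\em J. Number Theory} {\bf 129} (2009), 715--728;
arXiv:0801.4693.

\bibitem{DD} T.~Dokchitser and V.~Dokchitser, Surjectivity of mod $2^n$
representations of elliptic curves, {\em Math. Z.} {\bf 272} (2012),
961--964; arXiv:1104.5031.

\bibitem{Elkies} N.~D.~Elkies, Elliptic curves with 3-adic Galois
representation surjective mod 3 but not mod 9, arXiv:math/0612734 (2006).

\bibitem{Fisher} T.~Fisher, On families of 9-congruent elliptic curves,
{\em Acta Arith.} {\bf 171} (2015), 371--387; arXiv:1504.07891.

\bibitem{Lj} W.~Ljunggren, Einige Bemerkungen \"uber die Darstellung ganzer
Zahlen durch bin\"are kubische Formen mit positiver Diskriminante,
{\em Acta Math.} {\bf 75} (1942), 1--21.

\bibitem{Missing} {\em Missing Frobenius traces through genus two},
preprint, arXiv:2612.36415 (2026).

\bibitem{Rohrlich} D.~E.~Rohrlich, Modular curves, Hecke correspondences,
and $L$-functions, in {\em Modular Forms and Fermat's Last Theorem},
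Springer, 1997, 41--100.

\bibitem{Serre68} J.-P.~Serre, {\em Abelian $l$-adic Representations and
Elliptic Curves}, Benjamin, 1968.

\bibitem{Serre72} J.-P.~Serre, Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques, {\em Invent. Math.} {\bf 15} (1972),
259--331.

\bibitem{Silverman} J.~H.~Silverman, {\em The Arithmetic of Elliptic
Curves}, 2nd ed., Springer, 2009.

\bibitem{SZ} A.~V.~Sutherland and D.~Zywina, Modular curves of prime-power
level with infinitely many rational points, {\em Algebra Number Theory}
{\bf 11} (2017), 1199--1229; arXiv:1605.03988.

\end{thebibliography}
\end{document}
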